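# Rotating black hole solutions with a general non-linear electrodynamic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rotating, charged, asymptotically flat black holes in Einstein gravity coupled to a prescribed non-linear electrodynamics. They solve the full field equations and have four integration constants: mass, angular momentum, electric charge and magnetic charge. The solutions are given by power series whose convergence we prove, rather than in closed form. Under an analyticity assumption on the theory there are three results. First, every subextremal Kerr–Newman black hole persists at small coupling. Second, in a theory with a Maxwell limit, every subextremal Kerr black hole can be given small charges at any coupling. Third, at any coupling, every non-extremal static black hole can be given a small angular momentum if the energy density is strictly convex along it, as it is in causal theories. The results cover the Born–Infeld and ModMax theories and the three asymptotically flat models of Yu and Gao.

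## I. Introduction

Non-linear electrodynamics goes back to the work of Born and Infeld on the self-energy of a point charge [1] and to the effective action of Heisenberg and Euler [2]. A recent addition is ModMax theory, which keeps the conformal and duality symmetries of Maxwell's equations [3].

Yu and Gao [4] argued that the black holes of such theories should be found by fixing the Lagrangian first, so that mass and charge arise as integration constants. They obtained six static, spherically symmetric solutions in this way. The static problem reduces to a quadrature for any Lagrangian [5]. It has since been solved as a series for power-series Lagrangians [6], and its dyonic solutions have been analysed for general causal theories [7].

Much less is known about rotation. The Newman–Janis algorithm fails already at first order in the spin for non-linear theories of one invariant [8]. Rotating solutions in closed form exist [9,10], but their Lagrangians are reconstructed from the ansatz and cannot be prescribed. In Born–Infeld theory there are numerical solutions [11] and exact extremal near-horizon geometries [12]. The closest analytic work is that of Barrientos, Cisterna and Herdeiro [13] on ModMax theory. They solve the equations to first order in the spin at any coupling, and to second order in the spin at first order in the coupling. To our knowledge, a rotating charged black hole has not been proved to exist in either theory, and neither the slow-rotation nor the small-coupling expansion has been proved to converge.

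We prove existence, local uniqueness and convergence for general Lagrangians of both invariants, without assuming parity or duality invariance.

Several tools are borrowed. Chodosh and Shlapentokh-Rothman [14], and later Jabiri [15], constructed black holes with scalar and Vlasov matter near the Kerr solution. As in [14], we treat the axis by passing to auxiliary higher dimensions. Near Kerr–Newman we use the harmonic-map structure behind the uniqueness theorems [16,17]. That structure is lost at finite coupling, where we use a linearized form of the inverse mean curvature flow argument of Geroch and Jang [18].

Section II reduces the field equations to a regular elliptic system. Section III states and proves the theorem and applies it to particular Lagrangians. Section IV discusses its limits. We set $G=c=1$ and use signature $(-,+,+,+)$.

## II. Equations of motion

We start from

$$I=\frac1{16\pi}\int\sqrt{-g}\,\big[R+4L(S,\mathcal P;\alpha)\big]d^4x,\qquad S=\tfrac12(E^2-B^2),\quad \mathcal P=E\cdot B, \tag{1}$$

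where $\alpha$ is a coupling constant. Maxwell theory is $L=S$. The function $K$ of [4], normalized so that $K=F_{\mu\nu}F^{\mu\nu}$ gives the Reissner–Nordström solution, corresponds to $-4L$.

Let $D=\partial L/\partial E$ and $\mathcal H=E\cdot D-L$, so that the energy density is $\mathcal H/4\pi$. It depends only on the Gram matrix $s^{11}=D^2$, $s^{12}=s^{21}=D\cdot B$, $s^{22}=B^2$. Define

$$h(\alpha,\lambda,s)=\lambda^{-2}\mathcal H(\lambda^2s),\qquad \mathcal H_{ij}=2\frac{\partial\mathcal H}{\partial s^{ij}},\qquad h_{ij}=2\frac{\partial h}{\partial s^{ij}}, \tag{2}$$

with both matrices symmetric. The weak-field limit is $\lambda\to0$. For Maxwell theory $h=\frac12\operatorname{tr}s$.

### 1. Reduction to two dimensions

On the half-strip $\xi\ge0$, $0\le\theta\le\pi$, take

$$ds^2=-N^2dt^2+e^{2\mu}(d\xi^2+d\theta^2)+e^{2f}(d\phi-\omega\,dt)^2,\qquad A=\Phi\,dt+\chi\,d\phi. \tag{3}$$

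Put $W=Ne^f$ and $\nu=\mu+f$. The symbols $\nabla$, $\Delta$ and $*$ refer to the flat metric $d\xi^2+d\theta^2$, with $*d\xi=d\theta$.

The ansatz and the action are invariant under $(t,\phi,A)\to(-t,-\phi,-A)$. The components of the field equations that are odd under this map therefore vanish. The others follow by varying the functions in (3) and the conformal class of the $(\xi,\theta)$ metric. Up to a divergence the Lagrangian is

$$2\nabla W\cdot\nabla\nu-2W|\nabla f|^2+\frac{e^{4f}}{2W}|\nabla\omega|^2+4We^{2\mu}L, \tag{4}$$

with the one-forms $E=(d\Phi+\omega\,d\chi)/N$ and $B=-e^{-f}*d\chi$.

The equations for $\Phi$ and $\omega$ are solved by two potentials $\psi$ and $Y$:

$$D=-e^{-f}*d\psi,\qquad d\omega=-2We^{-4f}*\Theta,\qquad \Theta=dY-\Psi\times d\Psi. \tag{5}$$

Here $\Psi=(\psi,\chi)$, and $\times$ denotes contraction with $\epsilon_{ij}$, where $\epsilon_{12}=1$. A Legendre transformation of (4) in $d\Phi$ and $d\omega$ gives, up to sign, the action

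$$\int N\sqrt\gamma\,\big(-R_\gamma+2e^{-4f}|\Theta|_\gamma^2+4\mathcal H\big)d\xi d\theta
=2\int W\big(\Delta\nu+|\nabla f|^2+e^{-4f}|\Theta|^2+2e^{2\mu}\mathcal H\big)d\xi d\theta. \tag{6}$$

In it $\gamma$ is the metric of the slices $t=\text{const}$, and the argument of $\mathcal H$ is $e^{-2\nu}\nabla\Psi^i\cdot\nabla\Psi^j$. Varying $\nu,f,W,\Psi,Y$ gives

$$\Delta W+4We^{2\mu}\mathcal H-2We^{-2f}\mathcal H_{ij}\nabla\Psi^i\cdot\nabla\Psi^j=0, \tag{7}$$

$$\nabla\cdot(W\nabla f)+2W\big(e^{-4f}|\Theta|^2+e^{2\mu}\mathcal H\big)=0, \tag{8}$$

$$\Delta\nu+|\nabla f|^2+e^{-4f}|\Theta|^2+2e^{2\mu}\mathcal H=0, \tag{9}$$

$$\nabla\cdot\big(We^{-2f}\mathcal H_{ij}\nabla\Psi^j\big)+2We^{-4f}\epsilon_{ij}\,\Theta\cdot\nabla\Psi^j=0, \tag{10}$$

$$\nabla\cdot\big(We^{-4f}\Theta\big)=0. \tag{11}$$

With $\zeta=\xi+i\theta$ and $\partial=\partial/\partial\zeta$, the variation of the conformal class gives the constraint $C=0$, where

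$$C=\tfrac12\partial^2W-\partial W\,\partial\nu+W\big[(\partial f)^2+e^{-4f}\Theta_\zeta^2+e^{-2f}\mathcal H_{ij}\,\partial\Psi^i\partial\Psi^j\big]. \tag{12}$$

The left side of (6) is invariant under changes of the coordinates $(\xi,\theta)$. The resulting Bianchi identity says that $C$ is holomorphic whenever (7)–(11) hold.

Conversely, suppose that (7)–(11) hold and $C=0$. Equation (11) and the first component of (10) are the integrability conditions for $\omega$ and $\Phi$, with $E=\partial\mathcal H/\partial D$. The second component of (10) is the equation for $\chi$. Hence (3) solves all the field equations of (1).

### 2. Regular variables

We factor out the behaviour at the horizon $\xi=0$, on the axis and at infinity. For a constant $k>0$, put $\bar r=k\cosh\xi$ and

$$\begin{aligned}
W&=\hat W\sin\theta,& \hat W&=k\sinh\xi\,e^{w},\\
e^f&=\rho\sin\theta,& \rho&=e^\sigma=\bar r\,e^u,\\
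e^\nu&=e^\tau\sin\theta,& e^\tau&=\bar r^2e^v.
\end{aligned} \tag{13}$$

With constants $q=(Q,P)$ and $J$, write

$$\Psi=-q\cos\theta+p\sin^2\theta,\qquad Y=J(3\cos\theta-\cos^3\theta)-(q\times p)\cos\theta\sin^2\theta+y\sin^4\theta. \tag{14}$$

Then $d\Psi=z\sin\theta$ and $\Theta=\vartheta\sin^3\theta$, where

$$z=(q+2p\cos\theta)\,d\theta+\sin\theta\,dp,\qquad
\vartheta=(-3J+2q\times p+4y\cos\theta)\,d\theta+\sin\theta\,(dy-p\times dp). \tag{15}$$

From now on $h$ is evaluated at $\lambda=e^{-\tau}$ and $s^{ij}=z^i\cdot z^j$. Subscripts $\xi,\theta$ denote components of one-forms and derivatives of functions. Let

$$\Delta_{m,n}=\partial_\xi^2+m\coth\xi\,\partial_\xi+\partial_\theta^2+n\cot\theta\,\partial_\theta. \tag{16}$$

Equations (7)–(11) become

$$\Delta_{2,2}w+|\nabla w|^2+2\rho^{-2}(2h-h_{ij}s^{ij})=0, \tag{17}$$

$$\Delta_{1,1}u+\operatorname{sech}^2\xi+\tanh\xi\,w_\xi+\cot\theta\,w_\theta+\nabla w\cdot\nabla u+2\rho^{-4}\sin^2\theta\,|\vartheta|^2+2\rho^{-2}h=0, \tag{18}$$

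$$\Delta v+\operatorname{sech}^2\xi+2\tanh\xi\,u_\xi+2\cot\theta\,u_\theta+|\nabla u|^2+\rho^{-4}\sin^2\theta\,|\vartheta|^2+2\rho^{-2}h=0, \tag{19}$$

$$h_{ij}(\Delta_{1,3}-2\tanh\xi\,\partial_\xi-2)p^j+\frac{[\nabla h_{ij}+h_{ij}\nabla(w-2u)]\cdot z^j}{\sin\theta}+2\rho^{-2}\epsilon_{ij}\,\vartheta\cdot z^j=0, \tag{20}$$

$$(\Delta_{1,5}-4\tanh\xi\,\partial_\xi-4)y+\frac{\nabla(w-4u)\cdot\vartheta+2q\times p_\theta}{\sin\theta}-p\times(\Delta_{1,1}-4\tanh\xi\,\partial_\xi)p=0. \tag{21}$$

The fluxes of $D$ and $B$ are $4\pi Q$ and $4\pi P$. The axis has no conical singularity if $v=2u$ there. The area and surface gravity of the horizon are

$$\mathcal A=2\pi\int_0^\pi e^{\tau(0,\theta)}\sin\theta\,d\theta,\qquad \kappa=\hat W_\xi\,e^{-\tau}\big|_{\xi=0}. \tag{22}$$

We extend $w,u,v,p,y$ to the plane by even reflection in the three sides of the half-strip. Let $X^j_\delta$ be the Banach space of such even functions $F$ for which $\cosh^\delta\!\xi\,F$ has finite Hölder norm in $C^{j,1/2}(\mathbb R^2)$. We use three standard facts.

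* **(F1)** The maps $F\mapsto\coth\xi\,F_\xi$ and $F\mapsto F_\theta/\sin\theta$ are bounded from $X^{j+2}_\delta$ to $X^j_\delta$. This follows from $F'(x)/x=\int_0^1F''(tx)\,dt$ for even $F$.
* **(F2)** The inclusion $X^1_\delta\subset X^0_{\delta'}$ is compact for $\delta'<\delta$.
* **(F3)** Even Hölder functions are the rotation-invariant Hölder functions on $\mathbb R^{m+1}\times S^{n+1}$, with $\xi$ the radius and $\theta$ the polar angle. Give the first factor the metric $d\xi^2+\tanh^2\!\xi\,d\Omega_m^2$, which has a cylindrical end. Then $\Delta_{m,n}$ is the Laplacian plus the smooth bounded drift $m\tanh\xi\,\partial_\xi$. The maximum principle and Schauder estimates therefore hold up to the horizon and the axis.

## III. Black hole solutions

### 1. Seeds and the main theorem

We deform three types of known solution, which we call seeds. Let $\alpha_0$ be the coupling of the seed. We always make the following assumption.

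**(A)** The function $h$ extends analytically in $(\alpha,\lambda,s)$ to a neighbourhood of $\{\alpha_0\}\times\mathcal K$, where $\mathcal K$ is the closure of the set of values taken by $(\lambda,s)$ on the seed.

The set $\mathcal K$ is compact. Infinity contributes the point $\lambda=0$, $s^{ij}=q^iq^j$.

**Type I.** The theory at $\alpha_0$ is Maxwell's, and the seed is a Kerr–Newman solution with $k^2=M^2-a^2-|q|^2>0$, where $M>0$ and $a=J/M$. With $r=M+k\cosh\xi$ and $\Sigma=r^2+a^2\cos^2\theta$, it reads

$$\begin{gathered}
w=0,\qquad \rho^2=r^2+a^2+\frac{(2Mr-|q|^2)a^2\sin^2\theta}{\Sigma},\qquad e^\tau=\rho\sqrt\Sigma,\\
p^1+ip^2=\frac{ia(Q+iP)}{r-ia\cos\theta},\qquad y=\frac{Ja^2\cos\theta}{\Sigma}.
\end{gathered} \tag{23}$$

**Type II.** The theory at $\alpha_0$ has $h=\frac12\operatorname{tr}s+O(s^2)$, and the seed is the Kerr solution, which is (23) with $q=0$.

**Type III.** The seed is the static solution [5,7] with metric $-Udt^2+dr^2/U+r^2d\Omega_2^2$, where

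$$U=1-\frac{2M}r+\frac2r\int_r^\infty h(\alpha_0,r_1^{-2},q\otimes q)\,\frac{dr_1}{r_1^2}. \tag{24}$$

We require that $U$ have a largest zero $r_h>0$ and that this zero be simple. In our variables,

$$\xi=\int_{r_h}^r\frac{dr}{r\sqrt U},\qquad \rho=r,\quad e^\tau=r^2,\quad \hat W=r\sqrt U,\quad p=y=J=0, \tag{25}$$

and $k=2\lim re^{-\xi}$. The function $r(\xi)$ is smooth and even, and $re^{-\xi}$ is analytic in $e^{-\xi}$ at infinity.

The Hessian of $h$ in $(z_\xi,z_\theta)$ at $(0,q)$ is block diagonal. Its $2\times2$ blocks are $H_\perp=(h_{ij})$ and $H_\parallel$, which describe tangential and radial changes of $(D,B)$. For type III we also require:

**(C)** $H_\perp$ and $H_\parallel$ are positive definite for $0\le\lambda\le r_h^{-2}$.

For all three types, $w,u,v,p,y$ lie in $X^j_1$ for every $j$, and the Legendre transformation between $L$ and $\mathcal H$ is regular near the seed.

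**Theorem.** *Take a seed of type I, II or III satisfying (A). There are $\varepsilon>0$ and a neighbourhood of the seed's parameters such that each $(M,J,Q,P,\alpha)$ in it determines a solution of the field equations of (1), of the form (3), (13), (14), with the following properties.*

*(a) It is smooth outside and up to a non-degenerate bifurcate Killing horizon at $\xi=0$, including on the axis.*

*(b) It is asymptotically flat, with ADM mass $M$, angular momentum $J$ and charges $Q,P$.*

*(c) The number $k$ and the functions $w,u,v\in X^2_{3/4}$ and $p,y\in X^2_\varepsilon$ depend analytically on the five parameters, and reduce to the seed at its parameter values. Their Taylor series converge in these norms, and so uniformly on the whole exterior.*

*(d) No other solution of this form with the same parameters is close to the seed in these norms.*

The proof occupies the next five subsections.

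### 2. The linearized operator

We first use the area $\mathcal A$ as a parameter in place of $M$. The operator $\Delta$ in (19) has a cokernel on decaying functions, so we temporarily allow

$$v=\hat v+c\log\cosh\xi,\qquad |c|<\tfrac12. \tag{26}$$

The unknown is $x=(w,u,\hat v,p,y,c,k)$, with $w,u,\hat v\in X^2_{3/4}$, with $p,y\in X^2_\varepsilon$, and with $0<\varepsilon\le\frac12$. Let $\mathcal F$ send $x$ and the parameters to three groups of quantities: the left sides of (17)–(19) in $X^0_{3/4}$, the left sides of (20)–(21) in $X^0_\varepsilon$, and the difference of the two sides of the area formula (22).

**Lemma 1.** *The map $\mathcal F$ is analytic near the seed. For small $\varepsilon$, its derivative $\mathcal L$ in $x$ at the seed is Fredholm of index zero.*

*Proof.* By (15), $z_\xi/\sin\theta=p_\xi$ and $\vartheta_\xi/\sin\theta=y_\xi-p\times p_\xi$. Every other factor $1/\sin\theta$ or $\coth\xi$ in (17)–(21) multiplies the corresponding derivative of an even function. For $s^{ij}=z^i_\theta z^j_\theta+\sin^2\theta\,p^i_\xi p^j_\xi$, the identity

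$$\frac{\partial_\theta z_\theta}{\sin\theta}=(\partial_\theta^2+3\cot\theta\,\partial_\theta-2)p$$

and (F1) show that $s_\theta/\sin\theta\in X^0_\varepsilon$.

The function $\lambda=k^{-2}e^{-\hat v}\cosh^{-2-c}\xi$ depends analytically on $(k,c,\hat v)$ as an element of $X^2_1$. By (A), composition with $h$ or its derivatives is analytic in the Banach algebra $X^0_0$. Each term of the equations contains a factor with the required decay. Hence $\mathcal F$ is analytic.

Order the unknowns as $w,u,(\hat v,c),p,y$. The entries of $\mathcal L$ above the diagonal are of at most first order and carry a factor $\rho^{-2}$, so they are compact by (F2). The first-order diagonal terms with decaying coefficients are compact for the same reason. The unknown $k$ and the area equation together leave the index unchanged. It remains to treat the leading diagonal blocks.

Let $\mathcal D=\Delta_{m,n}-d\tanh\xi\,\partial_\xi-d$, with $m\ge1$ and $d\ge0$. For $0<\delta<1$,

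$$\mathcal D\operatorname{sech}^\delta\xi=\big[(\delta^2+d\delta)\tanh^2\xi-\delta\operatorname{sech}^2\xi-m\delta-d\big]\operatorname{sech}^\delta\xi\le-\delta(1-\delta)\operatorname{sech}^\delta\xi. \tag{27}$$

Solve the Dirichlet problem on $\xi\le\xi_1$, bound the solution by this barrier, and let $\xi_1\to\infty$ using Schauder estimates. This shows that $\mathcal D:X^2_\delta\to X^0_\delta$ is onto, and it is injective by the maximum principle. This covers the blocks of $w$, $u$ and $y$, and that of $p$ for types I and II.

The block $(\hat v,c)\mapsto\Delta\hat v+c\operatorname{sech}^2\xi$ is also an isomorphism. On the $\theta$-average, $c$ is fixed by the integral of the source over $\xi\ge0$, and $\hat v$ follows by integrating twice from infinity. On the other Fourier modes the Green function decays as $e^{-|\xi-\xi'|}$, which is faster than the weight.

For type III the block of $p$ is

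$$H_\perp(\partial_\xi^2+\coth\xi\,\partial_\xi-2\tanh\xi\,\partial_\xi)+H_\parallel(\partial_\theta^2+3\cot\theta\,\partial_\theta-2). \tag{28}$$

By (C) it lifts to an elliptic system on $\mathbb R^2\times S^4$ whose coefficients converge exponentially on the end. Such a system is Fredholm between Hölder spaces of weight $e^{-\varepsilon\xi}$ if its translation-invariant limit has no solution proportional to $e^{\beta\xi}$ with $\operatorname{Re}\beta=-\varepsilon$ [19].

Here $\beta(\beta-1)$ must be an eigenvalue of $j^2+l(l+1)H_\perp^{-1}H_\parallel$, with integers $j\ge0$ and $l\ge1$. Let $c_*>0$ be the smaller of $1$ and the least eigenvalue of $H_\perp^{-1}H_\parallel$ at $\lambda=0$. Then $\beta$ is real and $\beta(\beta-1)\ge2c_*$. Choose $\varepsilon$ with $\varepsilon(1+\varepsilon)<2c_*$.

The same bound holds along the straight homotopy from $(H_\perp,H_\parallel)$ to $(1,1)$. All these operators commute with the rotations, so their restrictions to invariant functions are Fredholm with a common index. This index is zero by (27). ∎

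### 3. The constraint and the axis

**Lemma 2.** *Every zero of $\mathcal F$ near the seed is smooth, with the same weighted bounds on all derivatives. It has $C=0$ and $c=0$. Moreover $v=2u$ on the axis, and $\kappa$ is constant. The linearizations of these statements hold for every element of $\ker\mathcal L$.*

*Proof.* Apply Schauder regularity to (17)–(21) in that order, using (F1) and (F3). Each pass gains one derivative for every unknown.

Only (20) is not semilinear. It lifts to a smooth quasilinear system for $p$ on $\mathbb R^2\times S^4$, because $\sin\theta\,\partial_\theta$ is a smooth vector field there and $\partial_\theta z_\theta/\sin\theta=(\Delta_{S^4}-2)p$. Its principal symbol is close to that of the seed, so it is elliptic.

In the regular variables, (12) becomes

$$\begin{aligned}
C={}&-\tfrac i2\hat W\cos\theta\;\partial(2u-v)+\sin\theta\Big\{\tfrac12\partial^2\hat W+\tfrac18\hat W-\partial\hat W\,\partial\tau\\
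&\qquad+\hat W\big[(\partial\sigma)^2+\rho^{-4}\sin^2\theta\,\vartheta_\zeta^2+\rho^{-2}h_{ij}z^i_\zeta z^j_\zeta\big]\Big\}.
\end{aligned} \tag{29}$$

This is smooth on the whole plane and holomorphic off the reflection lines, so it is entire. It is even in $\zeta$, has period $2\pi i$, and is $O(e^{|\xi|})$. Therefore $C=C_0+C_1\cosh\zeta$. Both $\hat W$ and $\sin\theta$ vanish at $\zeta=0$ and at $\zeta=i\pi$, so $C$ vanishes at both points. Hence $C\equiv0$.

Now evaluate (29) in three places.

* As $\xi\to\infty$, $C/\hat W\to\frac i4ce^{i\theta}$. Hence $c=0$.
* On the axis, $C=-\frac i4\hat W\cos\theta\,\partial_\xi(2u-v)$. Since $2u-v\to0$ at infinity, $v=2u$ on both half-axes.
* At $\xi=0$, $C=-\frac i4\hat W_\xi\sin\theta\,\partial_\theta\log\kappa$. Hence $\kappa$ is constant.

For an element of $\ker\mathcal L$, the linearized Bianchi identity makes the variation of $C$ holomorphic. It has the same parity, growth and zeros, so the same argument applies. ∎

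### 4. No zero modes on Kerr–Newman

A dot will denote a first-order variation.

**Lemma 3.** *For seeds of types I and II, $\ker\mathcal L=0$.*

*Proof.* In both cases $\mathcal L$ is the operator of Einstein–Maxwell theory. Consider first a solution of the linearized equations (17)–(21) with $\dot k=0$. Equation (17) gives $\Delta_{2,2}\dot w=0$, so $\dot w=0$.

For $w=0$, equations (8), (10) and (11) say that $(f,Y,\Psi)$ is a harmonic map, for the Laplacian $\Delta_{1,1}$, into the space with metric

$$df^2+e^{-4f}(dY-\Psi\times d\Psi)^2+e^{-2f}|d\Psi|^2.$$

This is the complex hyperbolic plane, which has negative sectional curvature [17]. The variation $Z=(\dot f,\dot Y,\dot\Psi)$ is a Jacobi field, so the Bochner formula gives $\Delta_{1,1}|Z|^2\ge0$. By (14),

$$|Z|^2=\dot u^2+\rho^{-4}\sin^4\theta\,(\dot y-p\times\dot p)^2+\rho^{-2}\sin^2\theta\,|\dot p|^2. \tag{30}$$

This is a $C^2$ function on $\mathbb R^2\times S^2$ that tends to zero at infinity. The maximum principle gives $Z=0$. Equation (19) then reduces to $\Delta\dot v=0$, which forces the variations of $\hat v$ and $c$ to vanish.

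It follows that any element of $\ker\mathcal L$ is $\dot k$ times the $k$-derivative of the family (23) at fixed $J,q$. Along that family $k^2=M^2-J^2/M^2-|q|^2$, so $dM/dk>0$. Thus $\mathcal A=4\pi[2M(M+k)-|q|^2]$ has positive derivative, and $\dot{\mathcal A}=0$ gives $\dot k=0$. ∎

### 5. No zero modes on static solutions

**Lemma 4.** *For seeds of type III, $\ker\mathcal L=0$.*

*Proof.* Write $r'=dr/d\xi$ and $N_0=r'/r=\sqrt U$. Let $\Delta_S$ and $\langle\cdot\rangle$ be the Laplacian and the average on the unit sphere.

By Lemma 2, an element of the kernel is a smooth solution of all the linearized equations of (6), including the constraint. It has $\dot\tau=2\dot k/k+O(e^{-3\xi/4})$. Since $\dot{\mathcal A}=0$, we have $\langle\dot\tau\rangle=0$ at $\xi=0$.

*Step 1: change of gauge.* The variable $T=\int d\xi/(2N_0)$ ranges over the whole real line. Define

$$g(T)=-\int_0^\infty e^{T_1\Delta_S}\big(\dot\tau-\langle\dot\tau\rangle\big)(T-T_1)\,dT_1,
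\qquad\text{so that}\quad 2N_0g_\xi-\Delta_Sg=\langle\dot\tau\rangle-\dot\tau. \tag{31}$$

On functions of zero mean, $e^{T_1\Delta_S}$ decays as $e^{-2T_1}$. At infinity $T=\xi/2+O(1)$, so $g$ and its derivatives are $O(e^{-3\xi/4})$.

Near the horizon, $e^{4\kappa r_hT}$ is $\xi^2$ times a smooth positive even function. The shift $T\to T-T_1$ multiplies this coordinate by a constant less than one. Hence $g$ is smooth and even in $\xi$.

The vector field

$$V=\Big(\frac{\langle\dot\tau\rangle}{2N_0}-g_\xi\Big)\partial_\xi+g_\theta\,\partial_\theta$$

is therefore smooth and bounded. The Lie derivative of the seed metric along $V$ has no $\xi\theta$ component. It changes the logarithm of the area density of the spheres by $2N_0V^\xi+\Delta_Sg=\dot\tau$.

Subtract the Lie derivative of the seed from the perturbation. What remains is the first-order part of

$$\gamma=r^2\big(e^{2\mathsf a}d\xi^2+e^{2\mathsf b}d\theta^2+e^{-2\mathsf b}\sin^2\theta\,d\phi^2\big),\qquad N=N_0e^{-\mathsf a}(1+\mathsf n). \tag{32}$$

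The constants $\dot k/k$ cancel, so $\mathsf a,\mathsf b,\mathsf n$ and their derivatives are $O(e^{-3\xi/4})$. They are smooth and even, and $\mathsf b=0$ on the axis. The potentials keep the form (14), with decaying $\dot p$ and $\dot y$.

*Step 2: the quadratic action.* In this gauge $N\sqrt\gamma=r^2r'(1+\mathsf n)\sin\theta$. Let $\hat R$ and $\hat\Delta$ be the scalar curvature and Laplacian of $e^{2\mathsf b}d\theta^2+e^{-2\mathsf b}\sin^2\theta\,d\phi^2$. The Gauss equation and the evolution equation for the mean curvature of the spheres give

$$-r^2r'R_\gamma=2\big(rN_0^2e^{-2\mathsf a}\big)_\xi+r'\big(2e^{-\mathsf a}\hat\Delta e^{\mathsf a}-\hat R+2e^{-2\mathsf a}\mathsf b_\xi^2\big). \tag{33}$$

The first term is a total derivative. The area form does not depend on $\mathsf b$, so $\langle\hat R\rangle=2$ by the Gauss–Bonnet theorem. Also $\langle e^{-\mathsf a}\hat\Delta e^{\mathsf a}\rangle=\langle e^{-2\mathsf b}\mathsf a_\theta^2\rangle$.

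The radial components of $(D,B)$ are exactly $z_\theta/r^2$. The tangential components and $\Theta$ vanish on the seed. The quadratic part of (6) is therefore proportional to $\int\langle\Lambda_2\rangle d\xi$, with

$$\Lambda_2=2r'\Big[\mathsf a_\theta^2+\mathsf b_\xi^2+\frac{\sin^2\theta}{r^4}|\dot\vartheta|^2+\frac{\dot z_\xi\cdot H_\perp\dot z_\xi+\dot z_\theta\cdot H_\parallel\dot z_\theta}{r^2}\Big]+\mathsf n\,\mathcal C, \tag{34}$$

$$\mathcal C=-4(rN_0^2\mathsf a)_\xi+r'\big(2\Delta_S\mathsf a-\dot{\hat R}+4r^{-2}\dot h\big).$$

Here $\dot{\hat R}$ is linear in $\mathsf b$ and its angular derivatives, and $\dot h$ is linear in $\dot z_\theta$.

*Step 3: positivity.* The perturbation solves the Euler–Lagrange equations of (34). In particular $\mathcal C=0$. Multiply each equation by its own field, add, and integrate over the sphere and over $0\le\xi\le\xi_1$. Since $\Lambda_2$ is quadratic,

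$$2\int_0^{\xi_1}\langle\Lambda_2\rangle\,d\xi=\Big[\big\langle-4rN_0^2\,\mathsf n\mathsf a+4r'\mathsf b\mathsf b_\xi\big\rangle+r'r^{-2}O(1)\Big]_0^{\xi_1}.$$

The bracket vanishes at $\xi=0$, where $r'=N_0=0$. At $\xi_1$ it is $O(e^{-\xi_1/2})$. Letting $\xi_1\to\infty$ and using (C), we obtain

$$\mathsf a_\theta=\mathsf b_\xi=0,\qquad \dot z=\dot\vartheta=0.$$

Decay gives $\mathsf b=0$, and (14) gives $\dot p=\dot y=0$. The equation $\mathcal C=0$ now says that $rN_0^2\mathsf a$ is constant. It vanishes at the horizon, so $\mathsf a=0$.

The equation obtained by varying $\mathsf a$ reduces to $2N_0\mathsf n_\xi+\Delta_S\mathsf n=0$. Hence $\langle\mathsf n^2\rangle$ is non-decreasing in $\xi$. It tends to zero at infinity, so $\mathsf n=0$.

*Step 4: the residual gauge.* The original perturbation is thus the Lie derivative of the seed along $V$. It preserves the conformal form of (3), so $V^\xi+iV^\theta$ is holomorphic. After reflection this function is entire and bounded, and it vanishes at $\zeta=0$. By Liouville's theorem $V=0$, and the perturbation vanishes. In particular $\dot k/k=\lim_{\xi\to\infty}\dot\sigma=0$. ∎

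### 6. Proof of the theorem

By Lemmas 1, 3 and 4, $\mathcal L$ is an isomorphism. The analytic implicit function theorem in Banach spaces [20] gives a locally unique zero $x$ of $\mathcal F$, analytic in $(\mathcal A,J,Q,P,\alpha)$. By Lemma 2 it has $c=0$ and solves all the field equations.

*Regularity.* The remaining fields are determined by

$$d\omega=-2\hat W\rho^{-4}*\vartheta,\qquad d\Phi+\omega\,d\chi=-\hat W\rho^{-2}h_{1j}*z^j, \tag{35}$$

with $\omega,\Phi\to0$ at infinity. The right sides are smooth, are invariant under the reflections, and vanish at $\xi=0$. Thus $\omega$ and $\Phi$ are smooth and even, and on the horizon $\omega=\Omega$ and $\Phi+\Omega\chi$ are constant.

Put $\phi'=\phi-\Omega t$ and $X_\pm=\xi e^{\pm\kappa t}$. Then

$$\xi^2=X_+X_-,\qquad d\xi^2-\kappa^2\xi^2dt^2=dX_+dX_-,\qquad 2\kappa\xi^2dt=X_-dX_+-X_+dX_-.$$

Since $\kappa$ is constant, $N^2-\kappa^2\xi^2e^{2\mu}$ is $\xi^4$ times a smooth even function. The metric and the field strength are therefore smooth in $(X_\pm,\theta,\phi')$ up to the bifurcate horizon $X_+X_-=0$. On the axis, smoothness follows from evenness, from $v=2u$ and from (14). This proves (a).

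*Asymptotics.* The decaying modes of $\Delta_{2,2}$, $\Delta_{1,1}$ and $\Delta$ at infinity have the rates $e^{-(l+2)\xi}$, $e^{-(l+1)\xi}$ and $e^{-(l+1)\xi}$, with $l\ge0$. The slowest mode of $\Delta_{1,1}$ is spherical, and that of $\Delta$ is proportional to $\cos\theta$.

If the source lies in $X^0_{3/2}$, a solution in $X^2_{3/4}$ is an element of $X^2_{3/2}$ plus the modes whose rates lie between the two weights [19]. Applying this to (17), (18) and (19) in turn gives, for constants $M$ and $M_1$,

$$w=O(\bar r^{-3/2}),\qquad u=\frac M{\bar r}+O(\bar r^{-3/2}),\qquad v=\frac{2M+M_1\cos\theta}{\bar r}+O(\bar r^{-3/2}). \tag{36}$$

The axis condition gives $M_1=0$, so $M$ is the ADM mass. Equation (35) gives $\omega=2J/\bar r^3+o(\bar r^{-3})$. This proves (b). Each step is a bounded linear operation on a source that is analytic in the parameters, so $M$ and the remainders in (36) are analytic too.

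*The mass as a parameter.* We follow the usual derivation of the first law [21]. Vary (9) along the family at fixed $J,q$, multiply by $W$, and use the other equations. This gives

$$\nabla\cdot\Big[W\nabla\dot\nu-\dot\nu\nabla W+2W\dot f\,\nabla f+2We^{-4f}(\dot Y-\Psi\times\dot\Psi)\Theta+2We^{-2f}\mathcal H_{ij}\dot\Psi^i\nabla\Psi^j\Big]=-2\dot\alpha\,We^{2\mu}\partial_\alpha\mathcal H. \tag{37}$$

The last two terms in the bracket have no flux through the boundary or at infinity. The flux of the others through the axis vanishes because $\dot v=2\dot u$ there. Their outward flux is $\kappa\dot{\mathcal A}/2\pi$ at the horizon and, by (36), $-4\dot M$ at infinity. Hence

$$\dot M=\frac{\kappa}{8\pi}\dot{\mathcal A}+\frac{\dot\alpha}2\int We^{2\mu}\,\partial_\alpha\mathcal H\;d\xi d\theta. \tag{38}$$

Since $\kappa>0$, we may replace $\mathcal A$ by $M$ as an analytic parameter. This proves (c) and (d). ∎

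The series can be generated recursively. Let $\mathbf m=(\mathcal A,J,Q,P,\alpha)$, and let $(x_0,\mathbf m_0)$ be the seed. Along a line $\mathbf m_0+\eta\,\mathbf m_1$ the solution is $x=\sum_n\eta^nx_n$, where for $n\ge1$

$$x_n=-\mathcal L^{-1}\,\frac1{n!}\frac{d^n}{d\eta^n}\,\mathcal F\Big(\sum_{j<n}\eta^jx_j,\ \mathbf m_0+\eta\,\mathbf m_1\Big)\Big|_{\eta=0}. \tag{39}$$

Every order is solvable, and the radius of convergence is positive.

### 7. $L=S+O(F^4)$

Let $L$ be analytic, with a Maxwell weak-field limit. Substituting $E=(D-L_{\mathcal P}B)/L_S$ into the definitions of $S$ and $\mathcal P$ gives two equations in which $D$ and $B$ enter only through $s$. Their Jacobian in $(S,\mathcal P)$ is $L_S^{-3}\det(\partial D/\partial E)$. Thus $\mathcal H$ is analytic in $s$ wherever $\partial D/\partial E$ is invertible, and in particular near $s=0$.

*Small charges.* Type II applies directly. Every subextremal Kerr black hole can carry small charges $Q,P$.

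*Large black holes.* Apply type I to $\alpha^{-1}L(\alpha S,\alpha\mathcal P)$ at $\alpha_0=0$. A solution of mass $1$ in this theory rescales to a solution of mass $\alpha^{-1/2}$ in the theory $L$. Take any compact set of subextremal values of $(J/M^2,Q/M,P/M)$. By compactness there is an $M_*$ such that all these values are realized by black holes of the fixed theory $L$ for every $M>M_*$.

*Strong coupling.* The Hessian of $\mathcal H$ in $(D,B)$ has the block $(\partial^2L/\partial E^2)^{-1}$, with Schur complement $-\partial^2L/\partial B^2$. For parallel fields, condition (C) is therefore equivalent to

$$\begin{gathered}
L_S>0,\qquad L_S+E^2L_{SS}+2EB\,L_{S\mathcal P}+B^2L_{\mathcal{PP}}>0,\\
L_S-B^2L_{SS}+2EB\,L_{S\mathcal P}-E^2L_{\mathcal{PP}}>0.
\end{gathered} \tag{40}$$

The causality conditions of [22] are $L_S>0$, convexity of $L$ in $(S,\mathcal P)$, and the last inequality in (40). They imply all of (40). Hence, in a causal analytic theory with a Maxwell limit, every non-extremal static, spherically symmetric black hole belongs to an analytic rotating family.

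### 8. $L=\alpha^{-1}\big(1-\sqrt{1-2\alpha S-\alpha^2\mathcal P^2}\big)$

This is Born–Infeld theory, for which

$$\mathcal H=\alpha^{-1}\Big(\sqrt{1+\alpha\operatorname{tr}s+\alpha^2\det s}-1\Big). \tag{41}$$

For $\alpha>0$, the function $\sqrt{1+\alpha(D^2+B^2)}$ has a positive definite Hessian. The term $\det s$ is non-negative and vanishes for parallel fields, so it can only increase the Hessian there. Thus (A) and (C) hold for every non-extremal static solution, whatever its charges and however strong the field at its horizon. All three conclusions of the previous subsection apply.

### 9. $L=S\cosh\alpha+\sqrt{S^2+\mathcal P^2}\,\sinh\alpha$

This is ModMax theory, for which

$$h=\tfrac12\cosh\alpha\,\operatorname{tr}s-\sinh\alpha\sqrt{\tfrac14(\operatorname{tr}s)^2-\det s}. \tag{42}$$

It is analytic away from null fields. The Kerr–Newman field has $|(D+iB)^2|=|q|^2/\Sigma^2$, so (A) holds when $q\ne0$. Every charged subextremal Kerr–Newman solution therefore continues to small $\alpha$.

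For a static seed with $q\neq0$, we have $H_\parallel=e^{-\alpha}\mathbb 1$, and $H_\perp$ has eigenvalues $e^{\pm\alpha}$. Hence (C) holds for every $\alpha$. Every charged non-extremal static ModMax black hole has a rotating continuation.

As a check, at first order in $J$ we have $y=0$ and $p=p(r)$, and (20) and (35) reduce to

$$\frac d{dr}\Big(UH_\perp\frac{dp}{dr}\Big)-\frac2{r^2}H_\parallel\,p+(P,-Q)\frac{d\omega}{dr}=0,\qquad r^4\frac{d\omega}{dr}=4q\times p-6J. \tag{43}$$

For $P=0$ these are Eqs. (3.1) and (3.2) of [13], after rescaling the unknowns. For $\alpha\ge0$ our weight condition is $\varepsilon(1+\varepsilon)<2e^{-2\alpha}$. It says that $\varepsilon$ is smaller than the anomalous decay exponent described there.

Equation (38) also gives the first correction to the mass for arbitrary spin. On Kerr–Newman, $\partial_\alpha\mathcal H=-|q|^2/2\Sigma^2$ and $We^{2\mu}d\xi=\Sigma\sin\theta\,dr$. At fixed $\mathcal A,J,Q,P$ we obtain

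$$M=M_{\rm KN}-\alpha\,\frac{Q^2+P^2}{2a}\int_0^{a/r_+}\frac{\arctan x}{x}\,dx+O(\alpha^2), \tag{44}$$

where $a$ and $r_+=M_{\rm KN}+k$ are those of the seed.

### 10. $L=S+\frac{2\sqrt2}3\alpha S^{3/2}$, $\ L=S+\alpha S^2$ and $L=(e^{4\alpha S}-1)/4\alpha$

These are the second, third and sixth models of [4], with the constant term chosen to give zero vacuum energy. Take $\alpha>0$, $Q\ne0$ and $P=0$. Along the static solution $B=0$, $L_S>0$ and $L_{SS}\ge0$, so (40) holds.

In each case $\lambda^{-2}L(\lambda^2S)$ is analytic in $(\alpha,\lambda,S)$ for $S>0$ and equals $S$ at $\lambda=0$. Thus (A) and (C) hold. Every non-extremal black hole of these three families extends to a rotating dyonic family. The last two models are analytic at zero field, so the small-charge and large-mass results apply to them as well.

## IV. Conclusion and Discussion

We have constructed rotating black holes for prescribed non-linear electrodynamics, with $M,J,Q,P$ as free integration constants. The solutions are regular on the horizon and the axis, asymptotically flat, and locally unique within the ansatz. They exist at every subextremal spin when the non-linearity is weak, and at small spin for arbitrary coupling when (C) holds. In the variables used here, the small-coupling and slow-rotation expansions converge to solutions of the full equations.

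The result has limits. We have no closed form for the solutions and no explicit lower bound on the radius of convergence. The theorem does not reach extremal black holes, or the region where spin and non-linearity are both large. It assumes a vanishing cosmological constant and a conformal weak-field limit, which excludes the other three models of [4]. It concerns only the exterior, so it leaves open whether rotating Born–Infeld black holes can lack a Cauchy horizon, as suggested in [12].
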